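\documentclass[12pt]{article}
\usepackage{amsfonts,amssymb,amsmath,amsthm}
\newtheorem{Tm}{Theorem}[section]
\newtheorem{La}[Tm]{Lemma}
\newtheorem{Cy}[Tm]{Corollary}
\theoremstyle{definition}
\newtheorem{I}[Tm]{}
\newtheorem{Rk}[Tm]{Remark}
\newtheorem{Dn}[Tm]{Definition}
\newcommand\norm[1]{\left\|#1\right\|}
\newcommand\A{\mathcal A}
\newcommand\LL{\mathcal L}
\newcommand\T{\mathcal T}
\newcommand\Z{\mathbb Z}
\newcommand\N{\mathbb N}
\newcommand\CP{\mathcal A\times_\delta\mathbb Z}
\numberwithin{equation}{section}

\begin{document}
\begin{center}
{\bfseries\large The isomorphism theorem for the crossed product\\[3pt]
by an endomorphism: an elementary proof}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{quote}\small
The criterion of Antonevich, Bakhtin and Lebedev for a representation of
their crossed product to be faithful is derived from one finite sum over
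roots of unity. The crossed product is shown to contain its coefficient
algebra by taking the direct sum of the irreducible representations.
\end{quote}

\tableofcontents

\section{Introduction}

Let $\delta$ be an endomorphism of a unital $C^*$-algebra $\A$ that has a
complete transfer operator. A.\,B.\ Antonevich, V.\,I.\ Bakhtin and
A.\,V.\ Lebedev \cite{ABL} attached to it a crossed product $\CP$. Their
central result, the isomorphism theorem \cite[Theorem 3.6]{ABL}, says that
a representation of $\CP$ which is faithful on $\A$ is faithful exactly
when the norm of every polynomial dominates the norm of its constant
term. This condition, which goes back to D.\,P.\ O'Donovan \cite{OD}, is
called {\em property} $(*)$. The theorem is the tool by which the
Cuntz--Krieger algebras and the crossed products of Paschke and Exel are
recognized in \cite{ABL} as algebras of the form $\CP$.

The proof in \cite{ABL} rests on two earlier papers. The criterion is
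taken from the theory of coefficients of A.\,V.\ Lebedev and
A.\ Odzijewicz \cite{LO}, and the embedding of $\A$ into $\CP$ from a
construction of Bakhtin and Lebedev \cite{BL}. There is also a second
route, through the circle action and its faithful conditional expectation
\cite{E94,E97,R}. It applies because $\CP$ is a crossed product by a
Hilbert bimodule \cite{AEE,Kt}.

We give direct proofs of both statements. The constant term of a
polynomial of degree at most $N$ is the mean of $N+1$ rotations of that
polynomial. This one identity bounds the constant term from above and,
for a positive polynomial, from below. The upper bound gives the necessity
of $(*)$, and the lower bound, applied to powers, gives its sufficiency.
For the embedding we observe that $\delta$ is already implemented by a
partial isometry in the direct sum of the irreducible representations of
$\A$. Only textbook facts on $C^*$-algebras are assumed.

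Section \ref{s2} contains the definitions and the embedding, and Section
\ref{s3} the isomorphism theorem. In Section \ref{s4} we recover the
theorems of \cite{ABL} on Exel's crossed product. Section \ref{s5}
compares the proofs with the earlier ones and says where the ideas come
from.

\section{Transfer operators and the crossed product}\label{s2}

Homomorphisms preserve the involution, but an endomorphism need not
preserve the identity.

\begin{I}
A {\em transfer operator} for $(\A,\delta)$ is a positive linear map
$\delta_*\colon\A\to\A$ with
\[
\delta_*(\delta(a)b)=a\delta_*(b),\qquad a,b\in\A .
\]
Taking adjoints gives $\delta_*(b\delta(a))=\delta_*(b)a$. So, writing
$p=\delta_*(1)$ and $q=\delta(1)$, we have
\begin{equation}\label{pq}
\delta_*\delta(a)=ap=pa,\qquad \delta_*(qaq)=\delta_*(a).
\end{equation}
The transfer operator is {\em complete} if $\delta\delta_*(a)=qaq$ for all
$a\in\A$. In that case $\delta(p)=q$ and
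$p^2=\delta_*\delta(p)=\delta_*(q)=p$, so $p$ is a central projection.
\end{I}

\begin{I}
By a {\em fine representation} of $(\A,\delta)$ we mean a triple
$(H,\pi,U)$, where $\pi\colon\A\to L(H)$ is a faithful unital
representation and $U\in L(H)$ satisfies, for all $a\in\A$,
\begin{equation}\label{fine}
U\pi(a)U^*=\pi(\delta(a)),\qquad U^*\pi(a)U\in\pi(\A),\qquad
U\pi(a)=\pi(\delta(a))U .
\end{equation}
These are the triples of \cite[2.4]{ABL}.
\end{I}

\begin{La}\label{cov}
If $\delta_*$ is a complete transfer operator, then
$U^*\pi(a)U=\pi(\delta_*(a))$ in every fine representation.
\end{La}

\begin{proof}
Suppress $\pi$. We have $Up=\delta(p)U=\delta(1)U=U$. So the element
$b=U^*aU$ of $\A$ satisfies $bp=b$ and $\delta(b)=UbU^*=qaq$. By
\eqref{pq}, $\delta_*(a)=\delta_*\delta(b)=bp=b$.
\end{proof}

\begin{Dn}[{\cite[Definition 2.6]{ABL}}]
Let $\delta_*$ be a complete transfer operator. The {\em crossed product}
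$\CP$ is the universal $C^*$-algebra generated by a unital image of $\A$
and a partial isometry $u$ with
\begin{equation}\label{rel}
uau^*=\delta(a),\qquad u^*au=\delta_*(a),\qquad a\in\A .
\end{equation}
\end{Dn}

Since $u^*u=p$ commutes with $\A$, we have $ua=uau^*u$. Thus
\begin{equation}\label{move}
ua=\delta(a)u,\qquad au^*=u^*\delta(a).
\end{equation}
By Lemma \ref{cov}, every fine representation determines an epimorphism
\[
\Phi\colon\CP\to C^*(\pi(\A),U),\qquad \Phi(a)=\pi(a),\quad\Phi(u)=U .
\]
In particular, $\A$ embeds into $\CP$ as soon as one fine representation
exists. The next theorem, due to Bakhtin and Lebedev \cite{BL}, provides
one. Its proof uses the GNS construction and two standard facts
\cite{Ped}: irreducible representations separate points, and a pure state
of a $C^*$-subalgebra extends to a pure state of the whole algebra.

\begin{Tm}\label{exist}
The pair $(\A,\delta)$ has a fine representation iff it has a complete
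transfer operator. This operator is unique, and $\A$ embeds into $\CP$.
\end{Tm}

\begin{proof}
Given a fine representation, suppress $\pi$ and put $\delta_*(a)=U^*aU$.
This map is positive. It is a transfer operator because
$U^*\delta(a)=aU^*$, and it is complete because $UU^*=q$. By Lemma
\ref{cov} there is no other complete transfer operator.

Conversely, let $\delta_*$ be complete. Call a representation {\em reduced
atomic} if it is a direct sum of irreducible representations, one from
each equivalence class. It is faithful, and unique up to unitary
equivalence. Let $\pi=\bigoplus\pi_t$, acting on $H=\bigoplus H_t$, be the
reduced atomic representation of $\A$.

{\em For a projection $e\in\A$, the representation of $e\A e$ on $\pi(e)H$
is reduced atomic.} Indeed, it is the sum of the representations
$\sigma_t$ on the non-zero spaces $\pi_t(e)H_t$. For a unit vector $\xi$
in such a space, $\pi_t(e\A e)\xi=\pi_t(e)\pi_t(\A)\xi$ is dense there, so
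$\sigma_t$ is irreducible. The class of $\sigma_t$ determines $t$, since
$\pi_t$ is the GNS representation of
$a\mapsto\langle\sigma_t(eae)\xi,\xi\rangle$. Finally, a pure state of
$e\A e$ extends to a pure state $f$ of $\A$, whose GNS vector lies in some
$\pi_t(e)H_t$ because $f(e)=1$. So every class occurs.

The map $\delta\colon p\A\to q\A q$ is an isomorphism: it is injective by
\eqref{pq}, and onto since $\delta(p\delta_*(a))=qaq$. Hence the
representations $\pi$ on $\pi(p)H$ and $\pi\circ\delta$ on $\pi(q)H$ of the
algebra $p\A$ are both reduced atomic. Let $U$ be a unitary intertwining
them, extended by zero to $H$. Suppressing $\pi$, we have $U^*U=p$,
$UU^*=q$ and, for all $a\in\A$,
\begin{gather*}
Ua=Upa=\delta(pa)U=\delta(a)U,\qquad UaU^*=\delta(a)q=\delta(a),\\
U^*aU=U^*qaqU=U^*\delta(\delta_*(a))U=p\delta_*(a)\in\A .
\end{gather*}
This is \eqref{fine}.
\end{proof}

\section{Faithful representations of the crossed product}\label{s3}

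We fix a complete transfer operator and a fine representation
$(H,\pi,U)$. The proof of Theorem \ref{iso} does not use Theorem
\ref{exist}.

\begin{I}
A {\em polynomial of degree at most $N$} is an element
\begin{equation}\label{poly}
x=u^{*N}a_{-N}+\dots+u^*a_{-1}+a_0+a_1u+\dots+a_Nu^N,\qquad a_k\in\A,
\end{equation}
of $\CP$. The algebra $C^*(\pi(\A),U)$ has {\em property} $(*)$ if, for
every expression \eqref{poly},
\[
\norm{a_0}\le\norm{\Phi(x)}.\tag{$*$}
\]
\end{I}

\begin{La}\label{words}
The polynomials form a dense $^*$-subalgebra of $\CP$. The product of
polynomials of degrees at most $M$ and $N$ has degree at most $M+N$.
\end{La}

\begin{proof}
Take a word in elements of $\A$ and $n$ letters $u$, $u^*$. Contract
segments $uau^*$ and $u^*au$ (where $a$ may be $1$) by \eqref{rel} as long
as possible. At most one of the letters $u$, $u^*$ occurs in what remains,
so by \eqref{move} the word equals $bu^k$ or $u^{*k}b$ with $b\in\A$ and
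$k\le n$. Both assertions follow.
\end{proof}

\begin{Tm}[Isomorphism theorem]\label{iso}
The map $\Phi\colon\CP\to C^*(\pi(\A),U)$ is an isomorphism iff
$C^*(\pi(\A),U)$ has property $(*)$.
\end{Tm}

\begin{proof}
For $|\zeta|=1$ the element $\zeta u$ also satisfies \eqref{rel}, so there
is an endomorphism $\gamma_\zeta$ of $\CP$ that fixes $\A$ and sends $u$ to
$\zeta u$. The sum of $\zeta^k$ over the $(N+1)$-th roots of unity vanishes
for $0<|k|\le N$. Hence, for $x$ as in \eqref{poly},
\begin{equation}\label{mean}
(N+1)\,a_0=\sum_{\zeta^{N+1}=1}\gamma_\zeta(x).
\end{equation}
This gives $\norm{a_0}\le\norm x$, which is $(*)$ when $\Phi$ is an
isomorphism.

Conversely, assume $(*)$. If $x\ge0$, then all the terms of the sum
\eqref{mean} are positive and $x$ is one of them. So
\begin{equation}\label{fejer}
\norm x\le(N+1)\norm{a_0}\le(N+1)\norm{\Phi(x)} .
\end{equation}
Let $y$ be any polynomial, of degree at most $d$, say. For $x=(y^*y)^n$,
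inequality \eqref{fejer} reads
\[
\norm y^{2n}\le(2nd+1)\norm{\Phi(y)}^{2n}.
\]
Taking $2n$-th roots and letting $n\to\infty$, we get
$\norm y\le\norm{\Phi(y)}$. Thus the epimorphism $\Phi$ is isometric on a
dense subalgebra, and so it is an isomorphism.
\end{proof}

\begin{Cy}\label{rot}
Suppose that for every root of unity $\zeta$ some endomorphism of
$C^*(\pi(\A),U)$ fixes $\pi(\A)$ pointwise and sends $U$ to $\zeta U$. Then
$\Phi$ is an isomorphism.
\end{Cy}

\begin{proof}
Formula \eqref{mean} holds for $\pi(a_0)$ and $\Phi(x)$ with these
endomorphisms, and it yields $(*)$.
\end{proof}

\begin{Rk}
Let $W$ be the bilateral shift on $l^2(\Z)$. The fine representation
$(H\otimes l^2(\Z),\pi\otimes1,U\otimes W)$ satisfies the hypothesis of
Corollary \ref{rot}: conjugate by $1\otimes\operatorname{diag}(\zeta^n)$.
So it gives a faithful representation of $\CP$.
\end{Rk}

\begin{Rk}
In the proof of sufficiency, $(*)$ may be weakened to the inequality
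$\norm{a_0}\le C_N\norm{\Phi(x)}$ for positive polynomials of degree at most
$N$, where $C_N^{1/N}\to1$. The extra factor disappears on taking roots.
\end{Rk}

\section{Exel's crossed product}\label{s4}

\begin{I}
Let $\alpha$ be an endomorphism of a unital $C^*$-algebra $A$ and $\LL$ a
transfer operator for it. Following \cite{E03}, denote by $\T(A,\alpha,\LL)$
the universal $C^*$-algebra generated by a unital image of $A$ and an
element $S$ with
\begin{equation}\label{exel}
Sa=\alpha(a)S,\qquad S^*aS=\LL(a),\qquad a\in A .
\end{equation}
A {\em redundancy} is a pair
$(a,k)\in\overline{A\alpha(A)A}\times\overline{ASS^*A}$ (closed linear
spans) such that $abS=kbS$ for all $b\in A$. Exel's crossed product
$A\times_{\alpha,\LL}\N$ is the quotient of $\T(A,\alpha,\LL)$ by the ideal
generated by the differences $a-k$ of all redundancies. We keep the
letters $A$ and $S$ for the images in the quotient.
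\end{I}

The first result is \cite[Theorem 4.15]{ABL}. Its proof is a condensed
form of the one given there, which follows \cite[Section 4]{E03}.

\begin{Tm}
If $\delta_*$ is a complete transfer operator for $(\A,\delta)$, then
$a\mapsto a$, $u\mapsto S$ defines an isomorphism of $\CP$ onto
$\A\times_{\delta,\delta_*}\N$.
\end{Tm}

\begin{proof}
In $\T(\A,\delta,\delta_*)$ we have $qS=S$, so
$SS^*bS=\delta\delta_*(b)S=qbS$. Thus $(q,SS^*)$ is a redundancy. In the
quotient $S$ is therefore a partial isometry with
$SaS^*=\delta(a)q=\delta(a)$, and the stated homomorphism exists.

By \eqref{rel} and \eqref{move} there is also a homomorphism
$\psi\colon\T(\A,\delta,\delta_*)\to\CP$ with $\psi(a)=a$ and $\psi(S)=u$.
For a redundancy $(a,k)$ the element $c=\psi(a-k)$ lies in the ideal
$J=\overline{\A q\A}$ of $\A$. Since $cbq=cbuu^*=0$ for all $b\in\A$, we
get $cJ=0$, whence $cc^*=0$. So $\psi$ passes to the quotient, where it is
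the inverse map.
\end{proof}

The second result comprises \cite[Theorems 4.16 and 4.17]{ABL}. See
\cite{HR} for a later treatment of the case where $S$ is an isometry.

\begin{Tm}\label{core}
Suppose that $\LL^n(1)$ is a projection for every $n\ge1$. Let $B$ be
either $\T(A,\alpha,\LL)$ or $A\times_{\alpha,\LL}\N$, and let $\A\subset B$
be the $C^*$-algebra generated by $A$ and the elements $S^nS^{*n}$. Then
$\delta=S(\,\cdot\,)S^*$ is an endomorphism of $\A$ with complete transfer
operator $S^*(\,\cdot\,)S$, and $a\mapsto a$, $u\mapsto S$ defines an
isomorphism of $\CP$ onto $B$.
\end{Tm}

\begin{proof}
Take a word in $A$, $S$, $S^*$, contract the segments $S^*aS$ as long as
possible, and move the coefficients outwards by \eqref{exel} and its
adjoint. The result is $aS^kS^{*l}b$, where $k-l$ is the number of letters
$S$ minus the number of letters $S^*$ in the original word. Hence $\A$ is
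the closed span of the words in which these numbers agree. In particular
$S\A S^*\subset\A$ and $S^*\A S\subset\A$.

Each $S^n$ is a partial isometry, because $S^{*n}S^n=\LL^n(1)$. The
projection $P=S^*S=\LL(1)$ commutes with $A$ by \eqref{pq}. It also
commutes with $e=S^nS^{*n}$ (cf.\ \cite[Lemma 2]{HW}). Indeed, $SeS^*$ is a
projection, so
\[
Se(1-P)eS^*=SeS^*-(SeS^*)^2=0 .
\]
This gives $(1-P)eS^*=0$, and then $eP=PeP=Pe$. Thus $P$ is central in
$\A$, and $Sb=SbP=\delta(b)S$ for $b\in\A$. Consequently
$\delta(bc)=\delta(b)ScS^*=\delta(b)\delta(c)$.

Represent $B$ faithfully and unitally on a Hilbert space $H$. We have shown
that $(H,\mathrm{id},S)$ is a fine representation of $(\A,\delta)$, and
$S^*(\,\cdot\,)S$ is the complete transfer operator by the proof of Theorem
\ref{exist}. For $|\zeta|=1$ the substitution $S\mapsto\zeta S$ defines an
automorphism of $\T(A,\alpha,\LL)$ that fixes $A$ and every $S^nS^{*n}$. It
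fixes all the differences $a-k$, so it descends to
$A\times_{\alpha,\LL}\N$. Since $B=C^*(\A,S)$, Corollary \ref{rot} applies.
\end{proof}

\section{Discussion: relation to the earlier proofs}\label{s5}

\begin{I}{\bfseries The isomorphism theorem.}
The closest earlier proof is that of \cite[Section 2]{LO}. It multiplies
out the monomials, estimates all the coefficients $a_k$ and proves their
uniqueness, and then uses an inequality for sums of operators to obtain a
formula for the norm. For the necessity of $(*)$, \cite{ABL} adds a
representation on $l^2(\Z,H)$. In our proof \eqref{mean} replaces these
estimates, the norm formula and that representation, and no coefficient
other than $a_0$ is examined.

The proof by the circle action shows that $\zeta\mapsto\gamma_\zeta(x)$ is
continuous, integrates it to a conditional expectation, shows that this
expectation is faithful, and extends $(*)$ to the completed algebra. None
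of these four steps occurs in our proof. That argument is also short, so
the gain over it lies mainly in the means: a finite sum and the limit
$(2nd+1)^{1/2n}\to1$ suffice.

The separate ingredients are not new. Averaging over rotations comes from
the circle argument. Removing a polynomial factor by passing to powers is
the device of \cite{LO}, where it is traced to Brenner and Beurling. For
scalar trigonometric polynomials the first inequality in \eqref{fejer} is
Fej\'er's \cite{F}. Our contribution is to combine them so that one identity
proves both implications.
\end{I}

\begin{I}{\bfseries The embedding.}
In \cite{BL} a two-sided sequence of Hilbert spaces is built from each
positive functional, and the relations are verified case by case.
B.\,K.\ Kwa\'sniewski and Lebedev \cite{KL}, who treat arbitrary
endomorphisms, pass to a quotient of a Toeplitz-type algebra. The approach
of \cite{AEE} requires Hilbert bimodules. The proof of Theorem \ref{exist}
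needs none of these constructions, since $U$ comes from the uniqueness of
the reduced atomic representation.

That automorphisms are spatial in this representation is classical
\cite[Chapter 10]{KR}, as is the description of the spectrum of a corner
\cite[Section 4.1]{Ped}. The resulting partial map of the spectrum was used
by Kwa\'sniewski \cite{Ki} to prove uniqueness theorems. We have not seen
it used to prove the embedding.
\end{I}

\end{document}
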